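\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\title{The closure of reduced conformal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Two free fracton field theories in $2+1$ dimensions have a conformal symmetry along each spatial axis, but the algebra that these symmetries generate has not been known. We determine it, with an explicit basis, in both theories. We also prove that the two symmetries together forbid scattering.}

\begin{document}
\maketitle

\section{Introduction}

Lattice models of fractons (reviewed in \cite{NH,PCY}) have continuum limits that single out the coordinate axes, the standard example being the scalar theory of the XY-plaquette model \cite{PBF,SS}. Such theories can be scale invariant without being rotation invariant, and one would like to know what plays the role of conformal symmetry in them.

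Karch and Raz \cite{KR} observed that several quadratic theories in $2+1$ dimensions become conformal theories of $(t,x)$ at fixed $k_y$, and of $(t,y)$ at fixed $k_x$. They labeled these models by their numbers of time and space derivatives, and identified the combined symmetry of the $(2,2)$ and $(1,2)$ models. For the two models with the symmetry of a square lattice,
\begin{equation}
\mathcal{L}_{(2,4)}=|\partial_t\phi|^2-|\partial_x\partial_y\phi|^2,
\qquad
\mathcal{L}_{(1,4)}=i\phi^*\partial_t\phi-|\partial_x\partial_y\phi|^2,
\end{equation}
they left the combined algebra unknown. They also asked whether interacting theories can have these symmetries. They raised the possibility that none can, but proposed that one might be reached by deforming the theory of anyons.

The closest later work that we know of is \cite{CGH}, which shows that the point symmetries of the corresponding world-line actions are only translations and two dilatations. The other generators are not point transformations, and their closure is not computed there. An interacting theory with the shift symmetry of the $(2,4)$ model was constructed in \cite{DJKR}, without imposing sub-dimensional conformal symmetry.

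In this paper we address both questions, with the results listed in table \ref{tab}. We give explicit bases for the extended algebras and show that they are infinite dimensional. In the $(2,4)$ model we also find a rescaling for which the two conformal algebras commute, at the price of no longer containing the Hamiltonian. We then prove no-go theorems for interactions. These cover the whole family of deformed $(1,4)$ models of \cite{KR}, and so exclude a continuous deformation of anyon scattering.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
Model & Constant parameters & $k$-dependent parameters & Interactions\\
\hline
$(2,4)$ & $\mathfrak{a}_r\oplus\mathfrak{a}_r$, theorem \ref{thm:24} & $\cD\oplus\cD$ & No scattering\\
$(1,4)$ & $\mathfrak{b}$, theorem \ref{thm:14} & $\cD$ & No scattering, $H=H_0+E(N)$
\end{tabular}
\caption{The extended symmetries of the two models and their consequences. Here $\cD$ is the algebra of all differential operators in momentum space with Laurent polynomial coefficients.}
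\label{tab}
\end{table}

Several of our tools are borrowed. The two conformal algebras turn out to be related by conjugation with a power of a derivative, an outer automorphism of pseudodifferential symbols that is familiar from $W_\infty$ algebras \cite{KK,FMR}. The $\mathfrak{sl}(2)$ structure of such symbols was studied in \cite{CMZ}. The appearance of $\cD$ parallels that of the Weyl algebra as the higher symmetry of the free Schr\"odinger equation \cite{Val}. The use of extra additive charges to rule out scattering goes back to Coleman and Mandula \cite{CM}, whose theorem does not apply here because it requires Lorentz invariance.

We compute the algebras in sections \ref{sec:24} and \ref{sec:14}, and study interactions in sections \ref{sec:int14} and \ref{sec:int24}. Section \ref{sec:sum} summarizes what is settled and what is not. Symmetry parameters that depend on the transverse momentum are treated in appendix \ref{app}.

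\section{The $(2,4)$ model}\label{sec:24}

We first put the generators in a form suited to computation. Let $\cD$ be the associative algebra with basis $x^iy^j\partial_x^a\partial_y^c$, where $i,j\geq0$ and $a,c\in\mathbb{Z}$. It acts faithfully on functions whose Fourier transforms are smooth and compactly supported away from the axes $k_xk_y=0$. For an equation of motion $\partial_t\chi=\Omega\chi$, each $X\in\cD$ defines a symmetry $e^{t\Omega}Xe^{-t\Omega}$, and this assignment preserves commutators. We can therefore specify each generator by its action at $t=0$. Throughout, Lie algebras are complexified, and generators that agree on solutions are identified.

The useful elements of $\cD$ are
\begin{equation}
w=\partial_x\partial_y,\qquad z=x\,\partial_y^{-1},\qquad \zeta=y\,\partial_x^{-1},\qquad b=x\partial_x-y\partial_y .
\end{equation}
They satisfy
\begin{equation}\label{eq:rel}
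[w,z]=1,\qquad [b,z]=[b,w]=0,\qquad \zeta=z-bw^{-1}.
\end{equation}
The monomials $b^mz^jw^k$, with $m,j\geq 0$ and $k\in\mathbb{Z}$, are linearly independent, because $z^jw^j$ is a polynomial of degree $j$ in $x\partial_x$. They span a subalgebra $\mathcal{P}$ of pseudodifferential operators in one variable $z$, with $w$ as the derivative and $b$ as a central parameter.

The equation of motion is $(\partial_t-iw)(\partial_t+iw)\phi=0$, so $\phi=\chi_++\chi_-$ with $\partial_t\chi_\pm=\pm iw\chi_\pm$. On $\chi_+$ the operator $z$ evolves into $z+it=-i(x/k_y-t)$. Up to a constant this is the holomorphic coordinate of \cite{KR}, continued to real time, and $\zeta$ is its counterpart for the $y$ direction. The holomorphic generators of both directions annihilate $\chi_-$ and act on $\chi_+$ as
\begin{equation}
L^x_f=f(z)\,w,\qquad L^y_f=f(\zeta)\,w .
\end{equation}
The anti-holomorphic generators act in the same way on $\chi_-$. The extended symmetry is thus two commuting copies of the algebra generated by $L^x_f$ and $L^y_f$. We call this algebra $\mathfrak{a}_2$ when $\deg f\leq2$, which gives the global conformal transformations. We call it $\mathfrak{a}_1$ when $f$ is any polynomial, which gives all Witt modes with $n\geq-1$.

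To describe these algebras, write $\tilde g=w^{-1}g(z)w$ for a polynomial $g$. For a polynomial $F=\sum_i g_i(z_1)h_i(z_2)$ define
\begin{equation}\label{eq:bracket}
\br{F}=\sum_i g_i(z)\,\tilde h_i=\sum_{k\geq0}(-1)^k\,(\partial_2^kF)(z,z)\,w^{-k}.
\end{equation}
By Taylor's theorem this is a linear bijection from $\C[z_1,z_2]$ to the span of the $z^jw^{-k}$ with $k\geq 0$. Set $\delta=z_1-z_2$. Then $\br{\delta^k}=k!\,w^{-k}$, and $\br{F}$ has order at most $-k$ in $w$ exactly when $\delta^k$ divides $F$. Finally, with $\Sym$ the symmetric polynomials in $z_1,z_2$, let
\begin{equation}
A(g)=\frac{b(1-b)}{2}\,g(z)+\frac{b(1+b)}{2}\,\tilde g,
\qquad
M_m=b^m(b^2-1)\br{\delta^{m+1}\,\Sym}.
\end{equation}

\begin{theorem}\label{thm:24}
For $r=1,2$ we have, as vector spaces,
\begin{equation}\label{eq:main}
\mathfrak{a}_r=\{L^x_f\}\;\oplus\;\{A(g):g\in\C[z]\}\;\oplus\;\bigoplus_{m\geq r}M_m ,
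\end{equation}
where $\deg f\leq 2$ for $r=2$ and $f$ is any polynomial for $r=1$. The last summand is an ideal, with basis $b^m(b^2-1)\br{\delta^k(z_1+z_2)^j}$, where $m\geq r$, $j\geq0$ and $k=m+1,m+3,\dots$.
\end{theorem}

\begin{proof}
We need three identities. First, $[L^x_f,g]=fg'$ and $[L^x_f,\tilde g]=\widetilde{fg'}$, so
\begin{equation}\label{eq:action}
[L^x_f,\br{F}]=\br{\big(f(z_1)\partial_1+f(z_2)\partial_2\big)F},
\qquad [L^x_f,A(g)]=A(fg').
\end{equation}

Second, for integer values of $b$, \eqref{eq:rel} says that $\zeta=w^{-b}zw^b$. The Leibniz rule then gives $f(\zeta)=\sum_k\binom{-b}{k}f^{(k)}(z)w^{-k}$. Both sides are polynomial in $b$, so this holds in $\mathcal P$. Comparing with \eqref{eq:bracket},
\begin{equation}\label{eq:R}
R_f\equiv L^y_f-L^x_f+A(f')
=b(b+1)\sum_{k\geq3}(-1)^k\left[\frac{(b+2)\cdots(b+k-1)}{k!}-\frac12\right]f^{(k)}(z)\,w^{1-k}.
\end{equation}
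The square bracket vanishes at $b=1$, so $R_f$ is divisible by $b(b^2-1)$. It is zero for $\deg f\leq2$, and $R_{z^3}=-b(b^2-1)w^{-2}$.

Third, let $d=n+l>0$. From $d\,w^{-1}z^{d-1}=z^d-\widetilde{z^d}$ we get $\widetilde{z^l}\,z^n=\br{(nz_1^d+lz_2^d)/d}$, and hence
\begin{equation}\label{eq:AA}
[A(z^n),A(z^l)]=\frac{b^2(1-b^2)}{4}\br{z_1^nz_2^l-z_1^lz_2^n-\frac{n-l}{d}\,(z_1^d-z_2^d)}.
\end{equation}

We now show that the right side of \eqref{eq:main} contains $\mathfrak{a}_r$. Assign order one to $b$ and $w$, and order zero to $z$. A commutator lowers the total order by at least one. Let $\sigma$ be the anti-automorphism of $\mathcal P$ defined by
\begin{equation}
\sigma(w)=-w,\qquad \sigma(b)=-b,\qquad \sigma(z)=w^{-1}zw .
\end{equation}
It exchanges $g$ with $\tilde g$, so $\sigma\br{F(z_1,z_2)}=\br{F(z_2,z_1)}$. It also satisfies $\sigma(\zeta)=w^{-1}\zeta w$. The elements of order at most one with $\sigma(X)=-X$ form a Lie algebra $\mathcal{O}$, which contains $L^x_f$, $L^y_f$ and $A(g)$.

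Since $b$ is central, the elements of $\mathcal{O}$ divisible by $b^r(b^2-1)$ form an ideal. Write such an element as $(b^2-1)\sum_{m\geq r}b^mX_m$, with $X_m$ independent of $b$. Membership in $\mathcal O$ means that $X_m$ has order at most $-m-1$ and $\sigma(X_m)=(-1)^{m+1}X_m$. Equivalently, $X_m\in\br{\delta^{m+1}\Sym}$. The ideal is therefore $\bigoplus_{m\geq r}M_m$. By \eqref{eq:action} and \eqref{eq:AA} the right side of \eqref{eq:main} is closed under commutators, and by \eqref{eq:R} it contains the generators. Setting $b=0$ and then $b=1$ shows that the sum is direct.

It remains to generate every element. By \eqref{eq:R}, $A(1)$ and $A(z)$ lie in $\mathfrak{a}_2$, and $[L^x_{z^2},A(z^n)]=nA(z^{n+1})$ gives all the $A(g)$. At fixed $d$, the polynomials in \eqref{eq:AA} with $1\leq l<n$ are linearly independent. There are $\lfloor(d-1)/2\rfloor$ of them, which is the dimension of the degree $d$ part of $\delta^3\Sym$. So $M_2\subset\mathfrak{a}_2$.

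Suppose that $M_m\subset\mathfrak{a}_2$. Since $[A(z),w^{-k}]=kb\,w^{-k-1}$, we obtain $b^{m+1}(b^2-1)\br{\delta^k}$ for $k=m+2,m+4,\dots$. With $s=z_1+z_2$, equation \eqref{eq:action} gives
\begin{equation}
[L^x_{z^2},\br{\delta^ks^j}]=\left(k+\tfrac j2\right)\br{\delta^ks^{j+1}}+\tfrac j2\br{\delta^{k+2}s^{j-1}} .
\end{equation}
Induction on $j$ now gives all of $M_{m+1}$. This proves the case $r=2$.

For $r=1$ we also need $M_1$. The element $R_{z^3}$ provides $b(b^2-1)\br{\delta^2}$. Write $\Delta f=f(z_1)-f(z_2)$. Under \eqref{eq:action}, $L^x_f$ sends $\delta^2$ to $2\delta\,\Delta f$, and $L^x_g$ sends $\delta\,\Delta f$ to $\Delta g\,\Delta f+\delta\,\Delta(gf')$. So all products $\Delta g\,\Delta f$ occur. In degree $d$, the products $\Delta z^n\,\Delta z^l$ with $1\leq l\leq n$ are $\lfloor d/2\rfloor$ independent polynomials, and so they span that part of $\delta^2\Sym$.
\end{proof}

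The algebra is graded by the dilatation $zw=x\partial_x$, under which $z^jw^{-k}$ has level $j+k$. Counting the basis, $\mathfrak{a}_2$ has dimensions $1,2,2$ at levels $-1,0,1$, and
\begin{equation}
\dim(\mathfrak{a}_2)_n=1+\left\lfloor (n-1)^2/4\right\rfloor=1,2,3,5,7,10,\dots\qquad (n\geq2).
\end{equation}
So even the global conformal transformations generate an infinite dimensional algebra.

It was noted in \cite{KR} that the holomorphic coordinates can be rescaled by the transverse momentum, but no preferred choice was found. One choice is in fact special. Multiplying by one power of the transverse momentum replaces $z$ by $x$ and $\zeta$ by $y$. The generators become $f(x)\partial_x$ and $f(y)\partial_y$, or at time $t$
\begin{equation}
f(x+it\partial_y)\,\partial_x,\qquad f(y+it\partial_x)\,\partial_y .
\end{equation}
These are local operators on $\chi_+$, and they form two \emph{commuting} Witt algebras. However, neither contains the Hamiltonian $w$.

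Adding $w$ to their global parts again gives an algebra that we can identify. Let $I_x$ be the associative algebra, without unit, generated by $\partial_x$, $x\partial_x$ and $x^2\partial_x$. Under $\mathfrak{sl}(2)$ it decomposes as $\bigoplus_{s\geq1}V_s$, where $V_s$ is the spin $s$ multiplet containing $\partial_x^s$. As a Lie algebra it is the wedge algebra of $W_\infty$ \cite{Feigin,PRS}. The algebra generated is
\begin{equation}
\big(\mathfrak{sl}(2)_x\oplus\mathfrak{sl}(2)_y\big)\ltimes\big(I_x\otimes I_y\big).
\end{equation}
Indeed, this space is closed under commutators and contains $w$. Conversely, $[w,x^2\partial_x]=2x\partial_x\partial_y$ and $[x\partial_x\partial_y,\partial_x^s\partial_y^{s'}]=-s\,\partial_x^s\partial_y^{s'+1}$. Together with their mirror images under $x\leftrightarrow y$, these give a nonzero vector in each irreducible summand $V_s\otimes V_{s'}$.

\section{The $(1,4)$ model}\label{sec:14}

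At fixed $k_y$ the $(1,4)$ model describes a Schr\"odinger particle. At $t=0$, up to constant factors and a constant shift of $D_x$, the generators of \cite{KR} are
\begin{equation}
N=1,\quad H=w^2,\quad D_x=zw,\quad C_x=z^2,\quad P_x=\partial_x,\quad K_x=x\,\partial_y^{-2}.
\end{equation}
Here $[P_x,K_x]$ is proportional to $N/k_y^2$. We multiply $P_x$ and $K_x$ by $k_y$, which is how \cite{KR} normalize $P_x$ in the $(2,4)$ model. They become $w$ and $z$, whose commutator is $N$. The two Schr\"odinger algebras are then
\begin{equation}
\mathfrak{s}_x=\mathrm{span}\{1,w,z,w^2,zw,z^2\},\qquad
\mathfrak{s}_y=\mathrm{span}\{1,w,\zeta,w^2,\zeta w,\zeta^2\}.
\end{equation}

\begin{theorem}\label{thm:14}
The Lie algebra $\mathfrak{b}$ generated by $\mathfrak{s}_x$ and $\mathfrak{s}_y$ has a basis consisting of the six elements of $\mathfrak{s}_x$ listed above and
\begin{align}
&Y_n=b\,z^nw^{-n}-\tfrac n2\,b^2z^{n-1}w^{-n-1}, && n\geq0,\\
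&Z_{m,j}=b^mz^jw^{-j-2m+2}, && m\geq4,\ j\geq0,\label{eq:Z}\\
&b^mz^jw^{-k}, && m\geq1,\ j\geq0,\ k\geq j+2m-1.\label{eq:J}
\end{align}
\end{theorem}

\begin{proof}
These elements are clearly independent. Assign degree one to $z$ and $w$, and degree two to $b$. A commutator lowers the total degree by at least two. Its leading term is the Poisson bracket $\{F,G\}=\partial_wF\,\partial_zG-\partial_zF\,\partial_wG$, and the corrections are lower by at least two more. The span $\mathcal{J}$ of \eqref{eq:J} consists of the elements of degree at most one that are divisible by $b$. It is therefore an ideal in the Lie algebra of all elements of degree at most two, and this Lie algebra contains $\mathfrak{b}$.

The generators of $\mathfrak{s}_y$ lie in the claimed span, since
\begin{equation}\label{eq:sy}
\zeta=z-bw^{-1},\qquad \zeta w=zw-Y_0,\qquad \zeta^2=z^2-2Y_1+bw^{-2}.
\end{equation}

We first show that $\mathcal{J}\subset\mathfrak{b}$. We have
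\begin{equation}
[z,w^{-k}]=kw^{-k-1},\qquad [z^2,z^jw^{-k}]=2k\,z^{j+1}w^{-k-1}-k(k+1)\,z^jw^{-k-2}.
\end{equation}
By induction on $k$ and then on $j$, once $b^mw^{1-2m}$ is in $\mathfrak{b}$, so is every element of \eqref{eq:J} with that value of $m$. For $m=1$ this holds by \eqref{eq:sy}, which then also gives $Y_0,Y_1\in\mathfrak{b}$. The identity $[Y_1,b^mw^{1-2m}]=(2m-1)\,b^{m+1}w^{-2m-1}$ gives all higher $m$.

We can now work modulo $\mathcal{J}$. There $1$, $z$ and $w$ commute with every element of degree two that is divisible by $b$. Extend the notation \eqref{eq:Z} to all $m\geq0$, so that
\begin{equation}
(w^2,zw,z^2)=(Z_{0,0},Z_{0,1},Z_{0,2}),\qquad Y_n=Z_{1,n}-\tfrac n2Z_{2,n-1}.
\end{equation}
For $m+m'\geq1$ the corrections to the Poisson bracket lie in $\mathcal{J}$, and
\begin{equation}\label{eq:ZZ}
[Z_{m,j},Z_{m',j'}]\equiv2\big[(m'-1)j-(m-1)j'\big]\,Z_{m+m',\,j+j'-1}.
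\end{equation}
In particular,
\begin{equation}\label{eq:YY}
[Z_{0,l},Y_n]\equiv 2n\,Y_{n+l-1},\qquad [Y_n,Y_l]\equiv\tfrac12\,nl(n-l)\,Z_{4,\,n+l-3}.
\end{equation}
Since the first index of $Z$ is additive, \eqref{eq:ZZ} and \eqref{eq:YY} show that the claimed span is closed. They also show that all of it is generated. Commutators with $z^2$ take $Y_1$ to every $Y_n$ with $n\geq 2$. Next, $[Y_2,Y_1]\equiv Z_{4,0}$ and $[Y_1,Z_{m,0}]\equiv2(m-1)Z_{m+1,0}$. Finally, $[z^2,Z_{m,j}]\equiv2(j+2m-2)Z_{m,j+1}$.
\end{proof}

Repeated commutators of $C_x=z^2$ with $C_y=\zeta^2$ already produce $Y_2,Y_3,\dots$ modulo $\mathcal{J}$. The extended algebra is thus infinite dimensional however the translations and boosts are normalized.

\section{Interactions in the $(1,4)$ model}\label{sec:int14}

We now return to the original translations and boosts of \cite{KR}, and include the deformation introduced there. Writing $(p,q)=(k_x,k_y)$, the one-particle energy is
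\begin{equation}
a\,p^2q^2+\mu\,(p^2+q^2),\qquad a>0,\quad \mu=\frac{1}{2m}\geq0 .
\end{equation}
The $(1,4)$ model is the case $\mu=0$, and an ordinary massive particle is the limit $a\to0$. Let $\rho(k)=ak^2+\mu$. At $t=0$ the boosts act on one particle as $K_x=x/2\rho(q)$ and $K_y=y/2\rho(p)$. They generate the area preserving shears
\begin{equation}
T_s(p,q)=\Big(p+\frac{s}{\rho(q)},\,q\Big),\qquad T'_s(p,q)=\Big(p,\,q+\frac{s}{\rho(p)}\Big).
\end{equation}

Let $X_n$ be the space of unordered $n$-tuples of distinct momenta, let $X=\bigsqcup_{n\geq0}X_n$, and let $\cH=L^2(X)$. A translation multiplies the wave function by the exponential of the total momentum. A boost applies its shear to every particle. We allow it also to multiply the wave function by a momentum dependent phase, so that fermions and anyons are covered as well as bosons.

\begin{theorem}\label{thm:nogo14}
Let $a>0$. A bounded operator $S$ on $\cH$ that commutes with both translations and both boosts is a function of the particle number $N$.
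\end{theorem}

We use the following standard fact, here and in the next section.

\begin{lemma}\label{lem}
Let $\{\Phi_j\}$ be countably many real Borel functions that separate the points of a Borel subset of $X$ of full measure. A bounded operator that commutes with $e^{i\alpha\Phi_j}$ for all $j$ and all real $\alpha$ is multiplication by a bounded function.
\end{lemma}

Indeed, a countable separating family on a standard Borel space generates its $\sigma$-algebra \cite{Kechris}. The operator therefore commutes with all of $L^\infty(X)$, which is its own commutant.

\begin{proof}[Proof of theorem \ref{thm:nogo14}]
Call a function $f(p,q)$ conserved if $S$ commutes with $\exp\big(i\alpha\sum_if(p_i,q_i)\big)$ for all $\alpha$. The conserved functions form a vector space that contains $p$ and $q$. Conjugating by a boost shows that it is stable under composition with $T_s$ and $T'_s$. So $p\circ T_1-p=1/\rho(q)$ is conserved, and then so is
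\begin{equation}\label{eq:fs}
f_s(p,q)=\frac{1}{\rho\big(q+s/\rho(p)\big)}=\frac{\rho(p)^2/a}{\big(s+q\rho(p)\big)^2+(\mu/a)\,\rho(p)^2}.
\end{equation}
As a function of $s$, this has poles with real part $-q\rho(p)$.

Let $U_n\subset\R^{2n}$ be the open set on which all $p_i$ are nonzero and the numbers $q_i\rho(p_i)$ are distinct. Let $U'_n$ be its mirror image under $p\leftrightarrow q$. On $U_n$ the terms of $\sum_if_s(p_i,q_i)$ have disjoint poles, so the sum determines each term. By \eqref{eq:fs} it determines the set of pairs $(|p_i|,q_i)$. The values at rational $s$ suffice for this, with any fixed value assigned at a pole. On $U'_n$ the mirror family determines the pairs $(p_i,|q_i|)$. If the $|q_i|$ are also distinct, the two sets can be matched, and the configuration is determined. By lemma \ref{lem}, $S$ is multiplication by a function $G$. We regard its restriction to $X_n$ as a symmetric function on $\R^{2n}$.

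Since $S$ commutes with the boosts, $G$ is invariant almost everywhere under both shears, and hence under the flow $r\mapsto T'_{-s}T_rT'_s$. Differentiating at $r=0$ gives
\begin{equation}\label{eq:Vs}
\sum_{i=1}^nf_s(p_i,q_i)\big(\partial_{p_i}+s\,c_i\,\partial_{q_i}\big)G=0,\qquad c_i=\frac{\rho'(p_i)}{\rho(p_i)^2}.
\end{equation}
This holds in the sense of distributions near any point of $U_n$, for all $s$ other than the poles at that point.

As $s$ varies, the vector fields in \eqref{eq:Vs} span the tangent space at each point of $U_n$. To see this, suppose that a covector $(\xi_i,\eta_i)$ annihilates them all, so that $\sum_if_s(p_i,q_i)(\xi_i+sc_i\eta_i)=0$ identically in $s$. Different terms have disjoint poles, so no term can have a pole. Each term is a linear function of $s$ divided by a quadratic one, and so must vanish. Since $c_i\neq0$, we get $\xi_i=\eta_i=0$. It follows that all first derivatives of $G$ vanish on $U_n$, and in the same way on $U'_n$.

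The complement of $U_n$ is the zero set of the product of the polynomials $p_i$ and $q_i\rho(p_i)-q_j\rho(p_j)$. The complement of $U'_n$ is the zero set of the mirror product. All these factors are irreducible, and because $a>0$ the two products have no factor in common. The complement of $U_n\cup U'_n$ therefore has codimension at least two, and $U_n\cup U'_n$ is connected. So $G$ is constant on $X_n$.
\end{proof}

The first consequence needs no assumption about locality, weak coupling or scattering states. Let $H$ be any self-adjoint Hamiltonian on $\cH$ that obeys the Galilean relations $[H,P_i]=0$ and $i[H,K_i]=P_i$. We take these in exponentiated form, meaning that $e^{iHt}$ conjugates the translations and boosts just as the free evolution $e^{iH_0t}$ does. Then $e^{-iH_0t}e^{iHt}$ satisfies the hypothesis of theorem \ref{thm:nogo14}. On each $X_n$ it is a phase, which forms a continuous one-parameter group in $t$. Hence
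\begin{equation}
H=H_0+E(N)
\end{equation}
for some real function $E$, and the dynamics at each particle number is free.

The second consequence allows the interaction to modify the generators themselves. Suppose, as in \cite{CM}, that the theory has in and out states on which the symmetries act as they do on free particles. The $S$-matrix then commutes with the free generators, so it is a constant on each $n$-particle space. No momentum is exchanged and the particle number does not change.

This rules out the deformation of anyons proposed in \cite{KR}, under the same assumption on asymptotic states. At $a=0$ two anyons undergo Aharonov--Bohm scattering \cite{AB}, and their $S$-matrix is not a multiple of the identity. For every $a>0$ it has to be a multiple of the identity, and so does any weak limit of such operators. The $S$-matrix therefore cannot be continuous at $a=0$.

Neither scale invariance nor special conformal invariance entered the proof. Both boosts are needed, however, since any potential that depends only on the differences $x_i-x_j$ commutes with $P_x$, $P_y$ and $K_x$.

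\section{Interactions in the $(2,4)$ model}\label{sec:int24}

A similar result holds for the $(2,4)$ model. We take $\phi$ to be real, so that $\cH$ is the bosonic Fock space over $L^2(\R^2,dp\,dq/|pq|)$. For fixed $q$ and a fixed sign of $p$, the one-particle states are those of a chiral boson in $1+1$ dimensions. They carry the unitary representation of $PSL(2,\R)$ generated by $\partial_x$, $x\partial_x$ and $x^2\partial_x$. The timelike special conformal generator acts with opposite signs on the two chiralities, so up to a constant
\begin{equation}
P_x=\partial_x,\qquad C_x=\tau\,x^2\partial_x,\qquad \tau=\frac{\operatorname{sgn}p}{|q|}.
\end{equation}
Here $P_x$ is the ordinary translation, and $\tau$ is constant on each of these representations.

\begin{theorem}\label{thm:nogo24}
A bounded operator $S$ on $\cH$ that commutes with the one-parameter groups generated by $P_x$, $P_y$, $C_x$ and $C_y$ is a function of the numbers of particles in the four quadrants of momentum space.
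\end{theorem}

\begin{proof}
The relations
\begin{equation}
[\tau^l\partial_x,\tau x^2\partial_x]=2\tau^{l+1}x\partial_x,\qquad [\partial_x,\tau^lx\partial_x]=\tau^l\partial_x
\end{equation}
show that $P_x$ and $C_x$ generate $\tau^l\partial_x$ and $\tau^lx\partial_x$ for all $l\geq1$. The operator $S$ commutes with the corresponding groups. To see this, write the exponential of a commutator as the usual limit of products of group commutators. The limit converges in $PSL(2,\R)$ for each value of $\tau$. By dominated convergence it converges strongly on one-particle states, and therefore on $\cH$.

The charges $\sum_ip_i\tau_i^l$ with $l\geq0$ are the Taylor coefficients of $\sum_ip_i/(1-s\tau_i)$. When the momenta are off the axes and the $|q_i|$ are distinct, the poles and residues of this function determine the pairs $(p_i,|q_i|)$. The mirror charges determine the pairs $(|p_i|,q_i)$ when the $|p_i|$ are distinct. Together they separate almost all configurations, so by lemma \ref{lem} $S$ is multiplication by a function $G$.

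The generator $\tau^lx\partial_x$ rescales each $p_i$ by $e^{-s\tau_i^l}$. Inside each orthant of $\R^{2n}$ we thus have $\sum_i\tau_i^l\,p_i\partial_{p_i}G=0$ for $l=1,\dots,n$. The matrix $(\tau_i^l)$ is of Vandermonde type and is invertible when the $|q_i|$ are distinct. So on each orthant $G$ agrees almost everywhere with a function of the $q_i$ alone. By the mirror argument it also agrees with a function of the $p_i$ alone, and hence it is constant there.
\end{proof}

If an interacting version of the $(2,4)$ model has asymptotic states that transform like free ones, its $S$-matrix is therefore diagonal in the momenta. There is no deflection and no particle production. For a complex field, the same argument applied to each matrix element shows that $S$ acts on the internal labels by a matrix that depends only on the quadrants.

\section{Summary and Future Directions}\label{sec:sum}

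We have identified the two extended symmetry algebras that were left unknown in \cite{KR}. Both are explicit Lie algebras of pseudodifferential operators in one variable, with the difference of the two dilatations as a central parameter. We have also shown that the two sub-dimensional symmetries, together with translations, leave no room for scattering. In the non-relativistic models the two boosts and translations already force free dynamics.

Some variants of the algebraic problem remain. We treated the Witt modes with $n\geq-1$, and did not consider the singular modes or central extensions. In the $(1,4)$ model, theorem \ref{thm:14} uses the normalization $[P,K]=N$, and appendix \ref{app} allows all Laurent polynomial normalizations at once. We have not found a basis for the subalgebra of $\cD$ obtained by keeping $P_x=\partial_x$ and $P_y=\partial_y$ with constant coefficients only. Theorem \ref{thm:nogo14} does apply to that set of generators.

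On the dynamical side, theorem \ref{thm:nogo24} constrains only theories with asymptotic particles. Extending it to theories without them would require an argument based on correlation functions. Our results also leave open interacting theories that keep both scale symmetries but not the boosts or special conformal transformations.

\appendix

\section{Momentum dependent parameters in the $(1,4)$ and $(2,4)$ models}\label{app}

Modes with different $k_y$ decouple, so the parameter of a conformal transformation in the $x$ direction may depend on $k_y$. Allowing Laurent polynomials, the generators are $\partial_y^r$, with $r\in\mathbb{Z}$, times
\begin{equation}
\{1,\,x,\,\partial_x,\,x^2,\,x\partial_x,\,\partial_x^2\}
\qquad\text{or}\qquad
\{\partial_x,\,x\partial_x,\,x^2\partial_x\},
\end{equation}
for the $(1,4)$ model and for one branch of the $(2,4)$ model respectively, together with their mirror images. These sets contain the Schr\"odinger and global conformal generators of \cite{KR} in every power law normalization.

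\begin{theorem}
In either case the Lie algebra $\mathfrak{g}$ that they generate is all of $\cD$.
\end{theorem}

\begin{proof}
Filter $\cD$ by the degree in $x$ and $y$, and let $\mathfrak{g}'=\mathfrak{g}+\C1$. The relation $[x\partial_x\partial_y^r,\partial_x^a\partial_y]=-a\,\partial_x^a\partial_y^{r+1}$ and its mirror show that $\mathfrak{g}'$ contains everything of degree zero.

Both sets of generators contain $x^2\partial_x^\epsilon$, with $\epsilon=0$ or $1$. Up to terms of lower degree,
\begin{align}
[x^2\partial_x^\epsilon,\;x^iy^j\partial_x^a\partial_y^c]&=(\epsilon i-2a)\,x^{i+1}y^j\partial_x^{a+\epsilon-1}\partial_y^c,\label{eq:up}\\
[x\partial_x^{1+r},\;x^iy^j\partial_x^{a-r}\partial_y^c]&=\big(r(i+1)+i-a\big)\,x^iy^j\partial_x^{a}\partial_y^c.\label{eq:shift}
\end{align}
Suppose that $\mathfrak{g}'$ contains everything of degree at most $d$. Then \eqref{eq:up} gives each monomial of degree $d+1$ with a positive power of $x$, apart from at most one exponent of $\partial_x$ for each choice of the other exponents. In particular, the case $d=0$ gives $x\partial_x^{1+r}$ for all but one $r$. Equation \eqref{eq:shift} with $r$ large then supplies the missing exponent. Monomials with a positive power of $y$ follow from the mirror argument. Thus $\mathfrak{g}'=\cD$ by induction. Finally, $1=[\partial_x,x]\in[\mathfrak{g}',\mathfrak{g}']\subset\mathfrak{g}$.
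\end{proof}

\begin{thebibliography}{99}
\bibitem{NH} R.~M.~Nandkishore and M.~Hermele, \emph{Fractons}, Ann. Rev. Condensed Matter Phys. {\bf 10} (2019) 295 [arXiv:1803.11196].
\bibitem{PCY} M.~Pretko, X.~Chen and Y.~You, \emph{Fracton phases of matter}, Int. J. Mod. Phys. A {\bf 35} (2020) 2030003 [arXiv:2001.01722].
\bibitem{PBF} A.~Paramekanti, L.~Balents and M.~P.~A.~Fisher, \emph{Ring exchange, the exciton Bose liquid, and bosonization in two dimensions}, Phys. Rev. B {\bf 66} (2002) 054526.
\bibitem{SS} N.~Seiberg and S.-H.~Shao, \emph{Exotic symmetries, duality, and fractons in 2+1-dimensional quantum field theory}, SciPost Phys. {\bf 10} (2021) 027 [arXiv:2003.10466].
\bibitem{KR} A.~Karch and A.~Raz, \emph{Reduced conformal symmetry}, JHEP {\bf 04} (2021) 182 [arXiv:2009.12308].
\bibitem{CGH} R.~Casalbuoni, J.~Gomis and D.~Hidalgo, \emph{World-line description of fractons}, arXiv:2107.09010.
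\bibitem{DJKR} J.~Distler, M.~Jafry, A.~Karch and A.~Raz, \emph{Interacting fractons in 2+1-dimensional quantum field theory}, arXiv:2112.05726.
\bibitem{KK} O.~S.~Kravchenko and B.~A.~Khesin, \emph{A central extension of the algebra of pseudodifferential symbols}, Funct. Anal. Appl. {\bf 25} (1991) 152.
\bibitem{FMR} J.~M.~Figueroa-O'Farrill, J.~Mas and E.~Ramos, \emph{The topography of $W_\infty$-type algebras}, hep-th/9208077.
\bibitem{CMZ} P.~B.~Cohen, Y.~Manin and D.~Zagier, \emph{Automorphic pseudodifferential operators}, in \emph{Algebraic Aspects of Integrable Systems}, Birkh\"auser (1997).
\bibitem{Val} M.~Valenzuela, \emph{Higher-spin symmetries of the free Schr\"odinger equation}, arXiv:0912.0789.
\bibitem{CM} S.~Coleman and J.~Mandula, \emph{All possible symmetries of the S matrix}, Phys. Rev. {\bf 159} (1967) 1251.
\bibitem{Feigin} B.~L.~Feigin, \emph{The Lie algebras $\mathfrak{gl}(\lambda)$ and cohomologies of Lie algebras of differential operators}, Russian Math. Surveys {\bf 43} (1988) 169.
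\bibitem{PRS} C.~N.~Pope, L.~J.~Romans and X.~Shen, \emph{$W_\infty$ and the Racah--Wigner algebra}, Nucl. Phys. B {\bf 339} (1990) 191.
\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer (1995), sections 14 and 15.
\bibitem{AB} Y.~Aharonov and D.~Bohm, \emph{Significance of electromagnetic potentials in the quantum theory}, Phys. Rev. {\bf 115} (1959) 485.
\end{thebibliography}

\end{document}
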